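\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\xs}{\mathsf{x}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\div}{\operatorname{div}}
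\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[The sharp range of typical existence and uniqueness]{On the sharp range of typical existence and uniqueness for the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cianfrocca and Modena proved that, for a Baire generic vector field in $L^1_tL^q_x$, $q<\infty$, no nonzero datum has a local solution to the continuity equation in $L^\infty_tL^{q'}_x$. We determine the generic behaviour for fields in $L^1_t(L^q\cap W^{\sigma,p})_x$ and densities in $L^s_tL^r_x$, for all exponents below Lipschitz regularity, endpoints included. Exactly four behaviours occur: only the zero datum has a solution; the data with a solution are dense and meager; every datum has exactly one solution; every datum has infinitely many. We also show that a generic incompressible field in $C_tW^{1,p}_x$, $p\le d$, transports any probability density to any other, and that its integral curves from almost every point approximate every continuous path from that point. The case $p=d$ proves a conjecture of Huysmans.
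\end{abstract}

\maketitle

\section{Introduction}

We study the continuity equation
\begin{equation}\label{eq:PDE}
\partial_t\rho+\div(\rho u)=0,\qquad \rho|_{t=0}=\bar\rho,
\end{equation}
on $Q:=(0,T)\times\T^d$, $d\ge2$, for a typical nonsmooth vector field $u$. A property holds for \emph{generic} $u$ in a Banach space if it holds on a residual set, that is, on a set containing a countable intersection of open dense sets. We first classify generic existence and uniqueness. We then describe how badly uniqueness fails, for \eqref{eq:PDE} and for the ODE, when it fails generically.

\subsection{Residuality results for the continuity equation}

Fix $r,s\in[1,\infty]$ and $\bar\rho\in L^r(\T^d)$, and write $D_u\varphi:=\partial_t\varphi+u\cdot\nabla\varphi$. A \emph{local solution} on $[0,\tau)$ is a function $\rho\in L^s_{loc}([0,\tau);L^r(\T^d))$ such that $\rho u\in L^1_{loc}([0,\tau)\times\T^d)$ and
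\begin{equation}\label{eq:weak}
\iint\rho\,D_u\varphi\,dx\,dt+\int\bar\rho\,\varphi(0,\cdot)\,dx=0\qquad\forall\varphi\in C^1_c([0,\tau)\times\T^d).
\end{equation}
It is \emph{global} if $\tau=T$, $\rho\in L^s_tL^r_x$ and $\rho u\in L^1(Q)$. We set
\[
\D(u):=\{\bar\rho\in L^r(\T^d):\ \bar\rho\text{ has a local solution for some }\tau>0\}.
\]

Our starting point is the theorem of Cianfrocca and Modena \cite{CM} on the residuality of non-existence: if $q<\infty$ and $(s,r)=(\infty,q')$, then $\D(u)=\{0\}$ for generic $u\in L^1_tL^q_x$. One may ask whether this persists for $q=\infty$, for larger classes of densities, and for more regular fields. We answer the three questions together.

\subsubsection{The spaces of vector fields}
Let $p,q\in[1,\infty]$ and $\sigma\ge0$, and let $W^{\sigma,p}$ be the Sobolev--Slobodeckij space. Set
\[
V:=\text{closure of }C^\infty(\T^d;\R^d)\text{ in }L^q\cap W^{\sigma,p},\qquad \X:=L^1([0,T];V),
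\]
with $\norm{\cdot}_V=\norm{\cdot}_{L^q}+\norm{\cdot}_{W^{\sigma,p}}$. If $p,q<\infty$, then $V=L^q\cap W^{\sigma,p}$. For $p=\infty$ we get the continuous fields and the little H\"older spaces. We also allow the whole space $V=L^\infty$, with $\sigma=0$ and $p=q=\infty$.

To treat the endpoints uniformly, we write
\[
\sigma\prec a\qquad\text{if $\sigma<a$, or if $\sigma=a$ and $1<p<\infty$.}
\]
\emph{We always assume $\sigma\prec1+d/p$}, since otherwise the elements of $V$ are Lipschitz. The classification depends on two conditions:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $s=\infty$ and $V\hookrightarrow L^{r'}$;
\item\label{H2} $\sigma>1+\frac{d-1}{p}$, or $(\sigma,p)=(d,1)$.
\end{enumerate}
Condition \ref{H2} is the negation of $\sigma\prec 1+\frac{d-1}p$. It implies $\sigma>1$ and $V\hookrightarrow C(\T^d)$.

\subsubsection{Existence and uniqueness of solutions}

\begin{maintheorem}[Classification of the generic behaviour]\label{thm:A}
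For generic $u\in\X$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item If neither \ref{H1} nor \ref{H2} holds, every $\bar\rho\in L^r$ has infinitely many global solutions.
\item If \ref{H1} or \ref{H2} holds, every $\bar\rho\in L^r$ has at most one local solution on any given interval. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $\sigma<1$, then $\D(u)=\{0\}$;
\item if $\sigma\ge1$ and $r>1$, then $\D(u)$ is meager and dense in $L^r$ (weakly* dense if $r=\infty$);
\item if $\sigma\ge1$ and $r=1$, every $\bar\rho\in L^1$ has a global solution.
\end{enumerate}
\end{enumerate}
If $V\ne L^\infty$, then (i) and the uniqueness statement in (ii) also hold for generic $u\in\X\cap\{\div u=0\}$.
\end{maintheorem}

Let us spell out three special cases.

\emph{Lebesgue fields.} For generic $u\in L^1_tL^q_x$, $q\in[1,\infty]$, we have $\D(u)=\{0\}$ if and only if $s=\infty$ and $r\ge q'$. Thus the theorem of \cite{CM} extends to $q=\infty$, and both exponents of the density are optimal. If either one is lowered, every datum has infinitely many solutions.

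\emph{More regular fields.} Under \ref{H1}, generic non-existence holds at every order of differentiability $\sigma<1$ and stops exactly at $\sigma=1$. For instance, \eqref{eq:PDE} has a unique solution in $L^\infty_tL^1_x$ for every datum when $u$ is generic in $L^1_tW^{1,p}_x$, $d<p<\infty$. No bound on the divergence beyond $L^p$ is needed; compare the subexponential integrability assumed in \cite{CJMO} for individual fields.

\emph{Incompressible fields in $L^1_tW^{1,p}_x$, $s=\infty$.} Uniqueness holds for all such fields if $\frac1p+\frac{d-1}{dr}\le1$ and $(p,r)\ne(d,1)$ \cite{CS,H}. If $\frac1p+\frac{d-1}{dr}>1$, it fails for some fields \cite{BCK}, and indeed for a dense set of them \cite{CM}. By Theorem \ref{thm:A}, it fails for the generic field if and only if
\begin{equation}\label{eq:MS}
\frac1p+\frac1r>1+\frac1d\qquad\text{or}\qquad(p,r)=(d,1).
\end{equation}
The inequality in \eqref{eq:MS} is the convex integration range of \cite{MSa}.

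\smallskip
Point (ii)(a) follows from a stronger statement, which is local in space and time and involves no initial datum.

\begin{maintheorem}[Residuality of local non-existence]\label{thm:B}
Let $\sigma<1$ and $V\hookrightarrow L^{r'}$. For generic $u\in\X$ the following holds for every open set $\Omega\subseteq Q$. If $\rho\one_K\in L^\infty_tL^r_x$ for all compact $K\subset\Omega$, and $\partial_t\rho+\div(\rho u)=0$ in the sense of distributions in $\Omega$, then $\rho=0$ a.e. in $\Omega$.
\end{maintheorem}

\subsection{Flexibility of the generic vector field}

Let $\ZZ$ denote any one of $L^1([0,T];V)$, $C([0,T];V)$, or their subspaces of divergence free fields.

\begin{maintheorem}[Density of solutions]\label{thm:C}
Let $V\not\hookrightarrow L^{r'}$. For generic $u\in\ZZ$ the following holds. For every $\varrho\in C([0,T];L^r)$ with constant spatial mean and every $\e>0$, there is a global solution $\rho\in C([0,T];L^r)$ with
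\[
\rho(0)=\varrho(0),\qquad\rho(T)=\varrho(T),\qquad\norm{\rho-\varrho}_{C_tL^r_x}<\e .
\]
If $\varrho\ge0$, one can take $\rho\ge0$.
\end{maintheorem}

Note that the field does not depend on $\varrho$. The same construction proves Conjecture 1.4 of Huysmans \cite{H}.

\begin{corollary}\label{cor:H}
Let $T=3$. For generic divergence free $u\in C([0,3];W^{1,d})$ there is a nonzero global solution $\rho\in C([0,3];L^1)$ which vanishes for $t\notin[1,2]$ and satisfies $\rho\ge-1$.
\end{corollary}

An \emph{integral curve} of a Borel field $u$ is an absolutely continuous $\gamma:[0,T]\to\T^d$ with $\gamma'(t)=u(t,\gamma(t))$ for a.e. $t$.

\begin{maintheorem}[Density of integral curves]\label{thm:D}
Let $V\not\hookrightarrow L^\infty$, for instance $V=W^{1,p}$ with $p\le d$. For generic $u\in\ZZ$, every Borel representative of $u$ and a.e. $x\in\T^d$, the integral curves starting at $x$ are uniformly dense in $\{\gamma\in C([0,T];\T^d):\gamma(0)=x\}$.
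\end{maintheorem}

The hypothesis is sharp: if $V\hookrightarrow C(\T^d)$, the generic field has only one integral curve from each point (Remark \ref{rmk:orlicz}).

\subsection{Comments on literature}

Generic uniqueness goes back to Orlicz \cite{O} for the ODE, and to Bernard \cite{Be} for continuous fields and measure solutions. The uniqueness statement under \ref{H1} is essentially contained in \cite{Be,CM}, and we include a short proof only for completeness. Non-existence is caused by compression at small scales, as in \cite{CM}. We detect it through test functions rather than norm inflation, which allows us to localize and to reach $r=1$.

Section \ref{s:nonuniq} follows the error correction scheme of Modena and Sz\'ekelyhidi \cite{MSz}. It uses travelling concentrated blobs, as in \cite{MSa,BCD}, moved one at a time, as in \cite{BCK}. It also uses the concentration in time of Cheskidov and Luo \cite{CL}, who found counterexamples with $u\in L^1_tW^{1,p}_x$ and $s<\infty$. Those works build the field together with the density, whereas here the field is given first and serves all data. Sattig and Sz\'ekelyhidi \cite{SS} prove residuality of non-uniqueness in a space of pairs $(u,\rho)$ subject to a uniform bound; see \cite{CM} for a discussion. Our results concern fields alone, in the norm topology of the whole space.

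Fields in $W^{1,p}$, $p<d$, with non-unique trajectories from almost every point were constructed in \cite{PS,K}, following \cite{BCD}. For $p=d$, it is stated without proof in \cite[Remark 1.2]{CS} that the method of \cite{BCK} can be adapted to give non-uniqueness in $L^\infty_tL^1_x$.

We are not aware of an earlier appearance of the threshold \ref{H2} in this problem. The uniqueness proof under \ref{H2} uses the forward-backward curves of Ambrosio and Bernard \cite{AB}, in the form given in \cite{CS}, and a distance adapted to the flow, as in Caravenna and Crippa \cite{CC}. A stopping argument like \eqref{eq:stop} below is also used in \cite{H}.

\smallskip
Section \ref{s:blocks} contains the building blocks. Theorem \ref{thm:B}, and with it Theorem \ref{thm:A}(ii)(a), is proved in Section \ref{s:nonex}. Uniqueness is proved in Section \ref{s:uniq}, and points (ii)(b) and (ii)(c) in Section \ref{s:ex}. Section \ref{s:nonuniq} proves Theorem \ref{thm:A}(i), Theorem \ref{thm:C} and Corollary \ref{cor:H}. Section \ref{s:ode} proves Theorem \ref{thm:D}.

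\section{Preliminaries and building blocks}\label{s:blocks}

We write $|x-y|$ for the distance on $\T^d$ and $x=(x_1,x')$. We denote by $\eta_\ell$ the standard radial mollifier, which is positive exactly on $B_\ell=B_\ell(0)$. Let $\G\subset C^\infty_c(Q)$ be the countable family of standard space-time mollifiers with rational centre and radius which are supported in $Q$. A distribution on an open set $\Omega\subseteq Q$ is zero if it vanishes on all $\psi\in\G$ supported in $\Omega$.

If $V\neq L^\infty$, mollification shows that smooth fields are dense in each of the spaces $\ZZ$. Since $\rho$ and $\rho u$ are locally integrable, compactly supported Lipschitz test functions are admissible, by mollification and dominated convergence.

We use twice the following elementary inequality. If $a\ge0$ is bounded and Borel, $A(t,y)=\int_{t_0}^ta(t',y)\,dt'$, and $\nu$ is a finite measure, then
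\begin{equation}\label{eq:stop}
\nu\{A(T,\cdot)\ge1\}\le\int\min\{A(T,\cdot),1\}\,d\nu=\int_{t_0}^T\!\int_{\{A(t,\cdot)<1\}}a(t,y)\,d\nu(y)\,dt .
\end{equation}
We also need Ambrosio's superposition principle \cite[Theorem 3.4]{AC}. The version below follows from the Euclidean one by embedding $M$.

\begin{theorem}\label{thm:super}
Let $M=\T^d$ or $\R\times\T^d$. Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of finite nonnegative measures on $M$ solving $\partial_t\mu_t+\div(b\mu_t)=0$, where $b$ is Borel and $\iint|b|\,d\mu_t\,dt<\infty$. Then there is a finite measure $\pi\geq 0$ on $C([0,T];M)$, concentrated on integral curves of $b$, whose image under $\gamma\mapsto\gamma(t)$ is $\mu_t$ for every $t$.
\end{theorem}

\begin{lemma}\label{l:blocks}
In each of the following cases, for every $\e>0$ there are $\ell\in(0,\e)$ and $W\in C^\infty(\T^d;\R^d)$ with the stated properties.
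\begin{enumerate}[label=(\alph*)]
\item If $V\not\hookrightarrow L^{r'}$: $\div W=0$, $W=e_1$ on $B_\ell$, and $\norm W_V\le\e\,\ell^{d/r'}$.
\item If $\sigma\prec1+\frac{d-1}p$: $\div W=0$, $W=x_2e_1$ on $\{|x'|<\ell\}$, and $\norm W_V\le\e$.
\item If $\sigma\prec 1+\frac dp$: $W=-x$ on $B_\ell$, and $\norm W_V\le\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j,k)$ be $(0,d)$, $(1,d-1)$ and $(1,d)$ in the three cases, and let $\chi\in C_c^\infty(\R^k)$ equal $1$ on the unit ball. Let $W^1$ be, respectively,
\[
\partial_2(x_2\chi)e_1-\partial_1(x_2\chi)e_2,\qquad x_2\chi(x')e_1,\qquad-x\chi(x).
\]
For small $\ell$, the field $W^\ell:=\ell^jW^1(\cdot/\ell)$ is defined on $\T^d$ and has the required values and divergence. Scaling, and interpolation if $\sigma\notin\N$, give
\[
\norm{W^\ell}_{L^q}\le C\ell^{j+k/q},\qquad\norm{W^\ell}_{W^{\sigma,p}}\le C\ell^{j+k/p-\sigma}.
\]
In case (a) with $r>1$, the Sobolev embedding theorem forces $q<r'$ and $d/p-\sigma>d/r'$. So it suffices to take $\ell$ small.

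In all other cases we only need $\norm W_V\le\e$, and we know that $j+k/q>0$ and $\sigma\prec j+k/p$. For (a) with $r=1$ this again follows from the embedding theorem. If $\sigma<j+k/p$, take $\ell$ small. Otherwise $1<p<\infty$, and $W^\ell$ is bounded in the reflexive space $W^{\sigma,p}$ and tends to $0$ in $L^q$. Hence it tends weakly to $0$ in $W^{\sigma,p}$. By Mazur's lemma, a finite convex combination of fields $W^{\ell_i}$, with all $\ell_i$ as small as we wish, has norm at most $\e$ in $V$. It has the required properties with $\ell=\min_i\ell_i$.
\end{proof}

\section{Residuality of non-existence}\label{s:nonex}

The idea is to write every test function, approximately, as $D_u\varphi$ with $\varphi$ compactly supported.

\begin{proposition}\label{p:nonex}
Let $\sigma<1$, $u\in\X$, $\psi\in C^\infty_c(Q)$ and $\e>0$. There are $w\in\X$, a Lipschitz function $\varphi$ with $\supp\varphi\subseteq\supp\psi$, and a Borel function $h:Q\to[0,1]$, such that
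\[
\norm{w-u}_\X<\e,\qquad\norm{1-h}_{L^1(Q)}<\e,\qquad\norm{D_w\varphi-h\psi}_{L^1_tL^\infty_x}<\e .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B} assuming Proposition \ref{p:nonex}]
For $\psi\in\G$ and $n\ge1$, consider the set of $u\in\X$ for which there are a Lipschitz $\varphi_n$ supported in $\supp\psi$ and $h_n:Q\to[0,1]$ with
\[
\norm{1-h_n}_{L^1}<1/n,\qquad\norm{D_u\varphi_n-h_n\psi}_{L^1_tL^{r'}_x}<1/n .
\]
This set is open because $\X\hookrightarrow L^1_tL^{r'}_x$, and dense by the proposition. Let $u$ belong to all these sets, let $\rho,\Omega$ be as in the statement, and let $\supp\psi\subset\Omega$. By dominated convergence,
\[
0=\iint\rho\,D_u\varphi_n=\iint\rho\,h_n\psi+O(1/n)\longrightarrow\iint\rho\,\psi .
\]
Hence $\rho=0$ in $\Omega$.
\end{proof}

Taking $\Omega=(0,\tau)\times\T^d$ shows that, under \ref{H1} with $\sigma<1$, every local solution is zero. Its datum is then zero by \eqref{eq:weak}. This proves Theorem \ref{thm:A}(ii) for $\sigma<1$, uniqueness included.

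\begin{proof}[Proof of Proposition \ref{p:nonex}]
\emph{Case $V\ne L^\infty$.} We may assume that $u$ is smooth. Let $\Phi_1:[0,T]\times\T^d\to\T$ be the first component of its inverse flow. Then $D_u\Phi_1=0$, and $b:=\nabla\Phi_1/|\nabla\Phi_1|^2$ is smooth. Let $v(y)=\sin2\pi y$. For $\delta>0$ the function $v/(v^2+\delta)$ has mean zero, so it has a periodic primitive $f$. For $K>0$ and $\lambda\in\N$ set
\[
w:=u+\frac K\lambda v(\lambda\Phi_1)\,b,\qquad\varphi:=\frac1K\psi f(\lambda\Phi_1),\qquad h:=\frac{v^2}{v^2+\delta}(\lambda\Phi_1).
\]
Since $D_w\Phi_1=\frac K\lambda v(\lambda\Phi_1)$, we have
\[
D_w\varphi-h\psi=\frac1Kf(\lambda\Phi_1)\,D_w\psi .
\]
A change of variables gives $\norm{1-h}_{L^1}\le C_u\int_0^1\frac{\delta}{v^2+\delta}\,dy$ for all $\lambda$. Fix $\delta$ so that this is less than $\e$. Then fix $K$ so that
\[
T\norm f_\infty\big(\norm{D_u\psi}_\infty+\norm{\nabla\psi}_\infty\big)<K\e .
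\]
Finally, let $\sigma<\alpha<1$. Then $\norm{w-u}_{C_tV}\le C\norm{w-u}_{C_tC^\alpha_x}\le CK\lambda^{\alpha-1}$. For large $\lambda$ we thus have $\norm{w-u}_\X<\e$ and $\norm{w-u}_\infty\le1$, and the third estimate follows.

\emph{Case $V=L^\infty$.} Let $f(y)=\operatorname{dist}(y,\Z)$, so that $(f')^2=1$ a.e. Given $\delta>0$, let $g\in C^\infty([0,T])$ be a sum of narrow, equally spaced bumps such that $G(t):=\int_0^t(g-1)$ satisfies $|G|\le\delta$. We take the bumps so narrow that $\int_{\supp g}(1+\norm{u(t)}_\infty)\,dt<\e$. Set $w:=f'(\lambda x_1)e_1$ for $t\in\supp g$, and $w:=u$ at the other times. Then $\norm{w-u}_\X<\e$. With $h:=1$ and $\varphi:=-G\psi+\lambda^{-1}g\psi f(\lambda x_1)$ we get
\[
D_w\varphi-\psi=-G\,D_w\psi+\lambda^{-1}f(\lambda x_1)\,D_w(g\psi).
\]
Since $\norm w_\X\le\norm u_\X+\e$, it suffices to choose $\delta$ small and then $\lambda$ large.
\end{proof}

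\begin{remark}
This section does not use $d\ge2$, so Theorem \ref{thm:B} also holds for $d=1$.
\end{remark}

\section{Residuality of uniqueness}\label{s:uniq}

In this section $V\ne L^\infty$. The open sets we construct contain all smooth fields. They are therefore dense in $\X$, and their intersections with $\{\div u=0\}$ are dense in that subspace.

\subsection{The case \ref{H1}}
For $\psi\in\G$, let $t_\psi$ be the last time in its support. Let $U_{\psi,n}$ be the set of $u\in\X$ for which some $\varphi\in C^\infty([0,T]\times\T^d)$, vanishing for $t\ge t_\psi$, satisfies $\norm{D_u\varphi-\psi}_{L^1_tL^{r'}_x}<1/n$. This set is open, and it contains all smooth fields by the method of characteristics. Let $u$ lie in every $U_{\psi,n}$, and let $\rho$ be a local solution on $[0,\tau)$ with zero datum. Then \eqref{eq:weak} gives $\iint\rho\psi=0$ whenever $t_\psi<\tau$, so $\rho=0$.

\begin{remark}\label{rmk:orlicz}
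Let $V\hookrightarrow C(\T^d)$, take $r=1$, and use the representative of $u$ which is continuous in $x$. Along an integral curve, $\int_0^TD_u\varphi(t,\gamma(t))\,dt=-\varphi(0,\gamma(0))$. Hence, for $u$ as above, $\int_0^T\psi(t,\gamma(t))\,dt$ depends only on $\gamma(0)$, for every $\psi\in\G$. So integral curves are unique, as in \cite{O}.
\end{remark}

\subsection{The case \ref{H2}}
Now we only know that $\rho$ and $\rho u$ are integrable, so no error in $D_u\varphi$ can be afforded. We call \emph{first integral} of $u$ a continuous function $\varphi$ on $[0,T]\times\T^d$ which is Lipschitz in $x$, uniformly in $t$, and solves $D_u\varphi=0$ in the sense of distributions. First integrals lie in $W^{1,1}\cap L^\infty(Q)$, so they form an algebra.

\begin{proposition}\label{p:separate}
Assume \ref{H2}. For every smooth $u_0$ and every $\alpha>0$ there is $\delta>0$ with the following property. If $\norm{u-u_0}_\X<\delta$, $t_0\in[0,T]$ and $|x_0-y_0|\ge\alpha$, then $u$ has a first integral with $\varphi(t_0,x_0)\ne\varphi(t_0,y_0)$.
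\end{proposition}

\begin{proposition}\label{p:conserve}
Let $u\in L^1_tC_x$ and let $\varphi$ be a first integral of $u$. Let $\rho$ satisfy \eqref{eq:weak} with $\bar\rho=0$ and $\rho,\rho u\in L^1((0,\tau)\times\T^d)$. Then $\int_0^\tau\!\int\rho\,\zeta(t)\varphi\,dx\,dt=0$ for all $\zeta\in C([0,\tau])$.
\end{proposition}

\begin{proof}[Proof of uniqueness assuming the two propositions]
For each $\alpha=1/n$, take the union over $u_0$ of the balls given by Proposition \ref{p:separate}. Let $u$ lie in all these open sets. The products $\zeta(t)\varphi(t,x)$ then span an algebra which contains the constants and separates the points of $[0,\tau]\times\T^d$. By the Stone--Weierstrass theorem, any $\rho$ as in Proposition \ref{p:conserve} is zero. We apply this to the difference of two local solutions, on every shorter interval.
\end{proof}

Condition \ref{H2} enters through a trace inequality. We denote by $\mathcal M$ the Hardy--Littlewood maximal operator on $\T^d$.

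\begin{lemma}\label{l:trace}
Assume \ref{H2}. Let $\nu$ be a measure on $\T^d$ with $\nu(S)\le\diam S$ for all Borel sets $S$. Then $\int\mathcal M|\nabla f|\,d\nu\le C\norm f_{W^{\sigma,p}}$ for all smooth $f$, with $C=C(d,\sigma,p)$.
\end{lemma}

\begin{proof}
We first prove the estimate without $\mathcal M$. For $(\sigma,p)=(d,1)$ it follows by a partition of unity from Maz'ya's inequality \cite[Section 1.4.3]{Ma}: if a measure $\mu$ on $\R^d$ satisfies $\mu(B_R(x))\le R$ for all balls, then $\int|g|\,d\mu\le C\norm{\nabla^{d-1}g}_{L^1}$ for all $g\in C_c^\infty(\R^d)$.

For $\sigma>1+\frac{d-1}p$, take a Littlewood--Paley decomposition $f=\sum_{j\geq 0} f_j$. We have $\norm{\nabla f_j}_{L^p}\le C2^{j(1-\sigma)}\norm f_{W^{\sigma,p}}$ and $|\nabla f_j|\le Ck_j*|\nabla f_j|$, where $k_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. Moreover $\norm{k_j*\nu}_{L^1}\le C$ and $\norm{k_j*\nu}_{L^\infty}\le C2^{j(d-1)}$. Therefore
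\[
\int|\nabla f_j|\,d\nu\le C\norm{\nabla f_j}_{L^p}\norm{k_j*\nu}_{L^{p'}}\le C2^{j(1+\frac{d-1}p-\sigma)}\norm f_{W^{\sigma,p}},
\]
which is summable in $j$.

Now choose, in a Borel way, balls $B^x$ centred at $x$ on which the average of $|\nabla f|$ is at least $\frac12\mathcal M|\nabla f|(x)$. Let $m_x$ be normalized Lebesgue measure on $B^x$, and let $\nu'=\int m_x\,d\nu(x)$. Then $\int\mathcal M|\nabla f|\,d\nu\le2\int|\nabla f|\,d\nu'$. If $|x-y|\ge2R$, then $m_x(B_R(y))\le C(R/|x-y|)^d$. Since $d\ge2$,
\[
\nu'(B_R(y))\le4R+C\sum_{k\ge1}2^{-kd}\,2^{k}R\le CR .
\]
So the first part of the proof applies to $\nu'/C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:separate}]
Let $L:=\exp(2+\norm{\nabla u_0}_{L^1_tL^\infty_x})$. First let $v$ be a \emph{smooth} field with $\norm{v-u_0}_\X<\delta$, and let $X_t$ be its flow with $X_{t_0}=\mathrm{id}$.

\emph{Step 1 (good points).} Recall that, for smooth $f$ and some $C_d\geq1$,
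\[
|f(x)-f(y)|\le C_d|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big);
\]
see e.g. \cite[Appendix A]{CDL}. Set
\[
a(t,y):=C_d\,\mathcal M|\nabla(v-u_0)(t,\cdot)|(X_t(y)),\qquad E_t:=\Big\{y:\Big|\int_{t_0}^ta(t',y)\,dt'\Big|<1\Big\},
\]
and $E:=E_0\cap E_T$. By Gronwall's lemma, $|X_t(y)-X_t(y')|\ge|y-y'|/L$ for $y,y'\in E_t$. Likewise $|\nabla X_t(y)\xi|\ge|\xi|/L$ for all $y\in E$, $t\in[0,T]$ and $\xi\in\R^d$.

Let $\nu$ be as in Lemma \ref{l:trace}. By the first bound, $L^{-1}(X_t)_\sharp(\one_{E_t}\nu)$ also satisfies the hypothesis of that lemma. Hence $\int_{E_t}a(t,\cdot)\,d\nu\le CL\norm{(v-u_0)(t)}_V$. Applying \eqref{eq:stop} forward and backward from $t_0$, we get $\nu(E^c)\le CL\delta$. We fix $\delta$ so that $CL\delta\le\alpha/2$.

\emph{Step 2 (a first integral of $v$).} Define
\[
\phi(y):=\inf_\Gamma\int_0^1\min_{t\in[0,T]}|\nabla X_t(\Gamma(z))\Gamma'(z)|\,dz,\qquad\varphi(t,\cdot):=\phi\circ X_t^{-1},
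\]
where $\Gamma:[0,1]\to\T^d$ runs over Lipschitz paths from $x_0$ to $y$. Prolonging a path by the image under $X_t^{-1}$ of a segment shows that $\varphi(t,\cdot)$ is $1$-Lipschitz for every $t$. Clearly $D_v\varphi=0$ and $\varphi(t_0,x_0)=0$.

Let $\Gamma$ join $x_0$ to $y_0$. For $b\in(0,\alpha)$, let $y(b)$ be the first point of $\Gamma$ at distance $b$ from $x_0$. Let $\nu$ be the image of Lebesgue measure on $(0,\alpha)$ under $b\mapsto y(b)$. Since $|b-b'|\le|y(b)-y(b')|$, we have $\nu(S)\le\diam S$, and Step 1 gives $\nu(E)\ge\alpha/2$. Thus $z\mapsto|\Gamma(z)-x_0|$ maps $\Gamma^{-1}(E)$ onto a set of measure at least $\alpha/2$, and so $\int_{\Gamma^{-1}(E)}|\Gamma'|\ge\alpha/2$. It follows that $\varphi(t_0,y_0)\ge\alpha/(2L)$.

\emph{Step 3 (limit).} Take smooth $v_k\to u$ in $\X$, hence in $L^1_tC_x$. The corresponding $\varphi_k$ satisfy $|\nabla\varphi_k|\le1$ and $|\partial_t\varphi_k|\le\norm{v_k(t)}_\infty$, so they are equicontinuous. Along a subsequence they converge uniformly, and their spatial gradients converge weakly*. The limit is a first integral of $u$ with $\varphi(t_0,x_0)=0$ and $\varphi(t_0,y_0)\ge\alpha/(2L)$.
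\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conserve}]
We may assume that $|\nabla\varphi|\le1$, that $\zeta\in C_c((0,\tau))$, and that $u$ is Borel and continuous in $x$. Restrict $\rho,\varphi,u$ to $[0,\tau]$. Extend $\rho,\varphi$ to $[0,2\tau]$ by even reflection and $u$ by odd reflection, and set $\rho=0$, $u=0$ at all other times. Then $(\rho,\rho u)$ is divergence free on $\R\times\T^d$. In other words, $|\rho|$ is a stationary solution for the field $(\operatorname{sign}\rho)(1,u)$.

As in \cite{AB} and \cite[Lemma 2.2]{CS}, we apply Theorem \ref{thm:super}. It gives a measure $\pi$ on absolutely continuous curves $\gamma=(\ts,\xs):[0,1]\to[0,2\tau]\times\T^d$, all of whose marginals equal $|\rho|$, such that
\[
\ts'=\operatorname{sign}\rho(\gamma)\in\{\pm1\},\qquad\xs'=u(\gamma)\,\ts'\qquad\text{a.e.}
\]

\emph{Claim. $\varphi$ is constant along each such curve.}

Fix $z_1<z_2$. We show that there is a Borel set $N\subseteq[z_1,z_2]$ with
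\begin{equation}\label{eq:N}
\int_N\ts'=0,\qquad|\varphi(\gamma(z_2))-\varphi(\gamma(z_1))|\le\int_N|\xs'| .
\end{equation}
Reversing the parameter if necessary, assume $\ts(z_1)\le\ts(z_2)$. Let
\[
\bar\ts(z):=\min\Big\{\max_{[z_1,z]}\ts,\ \ts(z_2)\Big\},\qquad N:=\{\bar\ts\ne\ts\}.
\]
The function $\bar\ts$ is Lipschitz and nondecreasing, agrees with $\ts$ at $z_1$ and $z_2$, and is locally constant on $N$. Off $N$ we have $\bar\ts'=\ts'$ a.e. This gives the first part of \eqref{eq:N}.

Let $\varphi_\e$ be the mollification of $\varphi$ in space. Then
\[
D_u\varphi_\e(t,x)=\int(u(t,x)-u(t,y))\cdot\nabla\varphi(t,y)\,\eta_\e(x-y)\,dy,
\]
which tends to $0$ in $L^1_tC_x$. Since $\bar\ts$ is monotone, $z\mapsto\varphi_\e(\bar\ts(z),\xs(z))$ is absolutely continuous and the chain rule applies. Its derivative equals $D_u\varphi_\e(\bar\ts,\xs)\,\bar\ts'$ a.e. off $N$, and it is at most $|\xs'|$ in modulus on $N$. Its increment over $[z_1,z_2]$ is thus at most $\norm{D_u\varphi_\e}_{L^1_tC_x}+\int_N|\xs'|$ in modulus. Letting $\e\to0$ proves \eqref{eq:N}.

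By \eqref{eq:N}, $\varphi\circ\gamma$ is absolutely continuous. Let $z_1$ be a Lebesgue point of $\gamma'$ with $|\ts'(z_1)|=1$, and let $z_2\downarrow z_1$. Then
\[
|N|=\Big|\int_N(\ts'-\ts'(z_1))\Big|=o(z_2-z_1),
\]
and so $\int_N|\xs'|\le|N||\xs'(z_1)|+o(z_2-z_1)=o(z_2-z_1)$. Hence $(\varphi\circ\gamma)'=0$ a.e., which proves the Claim.

Let $Z$ be a primitive of $\zeta$. By the Claim and the equality of the marginals,
\[
\iint\rho\,\zeta\varphi=\int\!\!\int_0^1\ts'\zeta(\ts)\varphi(\gamma)\,dz\,d\pi=\int\big[Z(\ts)\varphi(\gamma)\big]_{z=0}^{z=1}\,d\pi=0.\qedhere
\]
\end{proof}

\section{Existence for Sobolev vector fields}\label{s:ex}

In this section $\sigma\ge1$, and \ref{H1} or \ref{H2} holds.

\subsection{Data which have a solution}

\begin{lemma}\label{l:ex}
Let $u_0$ be smooth, $\Lambda:=\norm{\div u_0}_{L^1_tL^\infty_x}$ and $u\in L^1_tW^{1,1}_x$. There is a Borel set $E\subseteq\T^d$ with
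\[
|E^c|\le2e^{\Lambda+1}\norm{\div(u-u_0)}_{L^1(Q)}
\]
such that every bounded $\bar\rho$ vanishing outside $E$ has a bounded global solution with $\norm\rho_{L^\infty_tL^1_x}\le\norm{\bar\rho}_{L^1}$.
\end{lemma}

\begin{proof}
Take smooth $v_k\to u$ in $L^1_tW^{1,1}_x$, with flows $X^k_t$ and Jacobians $J^k_t$. Set
\[
A_k(t,y):=\int_0^t|\div(v_k-u_0)|(t',X^k_{t'}(y))\,dt',\qquad E_k:=\{A_k(T,\cdot)<1\}.
\]
Where $A_k(t,\cdot)<1$ we have $J_t^k\ge e^{-\Lambda-1}$. By \eqref{eq:stop} and a change of variables, $|E_k^c|\le e^{\Lambda+1}\norm{\div(v_k-u_0)}_{L^1}$. Along a subsequence, $\one_{E_k}$ converges weakly* to some $\chi$ with $0\le\chi\le1$. The set $E:=\{\chi\ge1/2\}$ satisfies $|E^c|\le2\int(1-\chi)$, which gives the stated bound.

Given $\bar\rho$, let $f:=\bar\rho/\chi$ on $E$ and $f:=0$ elsewhere. The densities $\rho_k(t):=(X^k_t)_\sharp(f\one_{E_k})$ solve the equation with field $v_k$. They satisfy $|\rho_k|\le e^{\Lambda+1}\norm f_\infty$ and $\norm{\rho_k(t)}_{L^1}=\int_{E_k}|f|\to\norm{\bar\rho}_{L^1}$. Any weak* limit point is a solution for $u$ with datum $f\chi=\bar\rho$ and the required bound.
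\end{proof}

Since smooth fields are dense in $\X$, the lemma gives for each $n$ an open dense set of fields which admit such a set $E^{(n)}$ with $|\T^d\setminus E^{(n)}|\le2^{-n}$. Let $u$ lie in all these open sets, and let $\bar\rho\in L^r$. The truncations $\bar\rho\one_{E^{(n)}\cap\{|\bar\rho|\le n\}}$ belong to $\D(u)$ and converge to $\bar\rho$ in $L^r$ (weakly* if $r=\infty$). This proves the density in (ii)(b).

Suppose now that $V\hookrightarrow L^\infty$, which is the case under \ref{H2}, and under \ref{H1} with $r=1$. Write $\bar\rho\in L^1$ as $\sum_j\bar\rho_j$, where the $\bar\rho_j$ are bounded and live on disjoint sets, each contained in some $E^{(n)}$. The series of the corresponding solutions converges in $L^\infty_tL^1_x$, and the series of their fluxes converges in $L^1(Q)$. Hence
\begin{equation}\label{eq:L1ex}
\text{every $\bar\rho\in L^1$ has a global solution in $L^\infty_tL^1_x$.}
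\end{equation}
This proves (ii)(c).

\subsection{These data are meager if $r>1$}
Let $m:=r$ if \ref{H1} holds, and $m:=1$ otherwise. Then $V\hookrightarrow L^{m'}$, and for generic $u$ every local solution belongs to $L^\infty_{t,loc}L^m_x$. Under \ref{H2}, this follows from \eqref{eq:L1ex} and from uniqueness with $r=s=1$.

Let $O_n$ be the set of $u\in\X$ for which there are smooth $\varphi_n,\psi_n$, vanishing for $t\ge T/n$, with
\[
\norm{\varphi_n(0)}_{L^{r'}}\ge n,\qquad\norm{\psi_n}_{L^\infty_tL^{r'}_x}\le1,\qquad\norm{D_u\varphi_n-\psi_n}_{L^1_tL^{m'}_x}<1 .
\]

\emph{Claim. The open set $O_n$ is dense.}

It suffices to approximate a smooth $u$ which vanishes on $[0,t_1]$ for some $t_1\in(0,T/n)$. Fix $g\in C_c^\infty((0,t_1))$ with $g\ge0$ and $\int g=1$. Fix a smooth $\zeta$ equal to $1$ on $[0,t_1]$ and to $0$ on $[T/n,T]$. For any $K>0$, Lemma \ref{l:blocks}(c) gives $W$ such that $v:=u+Kg(t)W$ is as close to $u$ as we wish.

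The flow $X_t$ of $v$ fixes the origin up to time $t_1$, and its Jacobian satisfies $J_{t_1}(0)=e^{-dK}$. Hence $J_t\le C_ue^{-dK}$ on a neighbourhood of the origin, for all $t\ge t_1$. Take a smooth $\phi$ supported in this neighbourhood with $\norm\phi_{L^{r'}}=n$. Set $\varphi_n:=\zeta\,\phi\circ X_t^{-1}$ and $\psi_n:=D_v\varphi_n=\zeta'\,\phi\circ X_t^{-1}$. Then
\[
\norm{\psi_n(t)}_{L^{r'}}\le n\norm{\zeta'}_\infty(C_ue^{-dK})^{1/r'}.
\]
Since $r'<\infty$, this is at most $1$ for large $K$, and the Claim follows.

Let $u\in\bigcap_nO_n$ be generic, and let $\bar\rho$ have a local solution $\rho$ on $[0,\tau)$. For $T/n<\tau/2$, \eqref{eq:weak} gives
\[
\Big|\int\bar\rho\,\varphi_n(0)\Big|\le\norm\rho_{L^1(0,\tau/2;L^r)}+\norm\rho_{L^\infty(0,\tau/2;L^m)} .
\]
So the functionals $\varphi_n(0)$ on $L^r$ are unbounded in norm but pointwise bounded on $\D(u)$. By the Banach--Steinhaus theorem, $\D(u)$ is meager. This completes the proof of Theorem \ref{thm:A}(ii). \qed

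\section{Residuality of non-uniqueness}\label{s:nonuniq}

We treat two settings at once, each with its own space $Y$ of densities.
\begin{enumerate}[label=(\Roman*)]
\item $V\not\hookrightarrow L^{r'}$, $Y:=C([0,T];L^r)$, and $\ZZ$ is any of the four spaces of the introduction. Here necessarily $r<\infty$ and $V\ne L^\infty$.
\item $s<\infty$, $\sigma\prec1+\frac{d-1}p$, $Y:=L^s_tL^\infty_x$, and $\ZZ$ is $\X$ or $\X\cap\{\div u=0\}$.
\end{enumerate}
If neither \ref{H1} nor \ref{H2} holds, we are in setting (I) when $s=\infty$, and in setting (II) when $s<\infty$.

\subsection{Main Proposition and its consequences}

A generic field can produce any prescribed flux, up to a divergence free part, by carrying an arbitrarily small density.

\begin{proposition}[Main Proposition]\label{p:main}
In both settings, a generic $u\in\ZZ$ has the following property. Let $\Omega\subseteq Q$ be open, let $R\in L^1(Q;\R^d)$ vanish outside $\Omega$, and let $\e>0$. There is $\theta\in Y$, vanishing outside $\Omega$, such that $\norm\theta_Y<\e$, $\theta u\in L^1(Q)$ and
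\begin{equation}\label{eq:main}
\iint\theta\,D_u\varphi=\iint R\cdot\nabla\varphi\qquad\forall\varphi\in C^1([0,T]\times\T^d).
\end{equation}
In setting (I) we have $\theta(0)=\theta(T)=0$ and, given a continuous $m:\Omega\to(0,\infty)$, we can require $\theta\ge-m$ on $\Omega$.
\end{proposition}

Thus, if $\partial_t\rho_0+\div(\rho_0u+R)=0$ with $\rho_0\in C_tL^1_x$ and $\rho_0u\in L^1(Q)$, then $\rho_0+\theta$ solves \eqref{eq:PDE} with datum $\rho_0(0)$.

\begin{proof}[Proof of Theorems \ref{thm:A}(i) and \ref{thm:C} assuming Proposition \ref{p:main}]
Let $\varrho:[0,T]\to L^r$ be continuous and piecewise affine, with constant mean. For small $c>0$ set
\[
U(t):=\int_0^t(1+\norm{u(t')}_{L^1})\,dt',\qquad\ell(t):=c\min\{U(t),U(T)-U(t)\}^{1/d},
\]
and $\rho_0(t):=e^{\ell(t)\Delta}\varrho(t)$. Then $\rho_0\in C_tL^1_x\cap L^\infty_tL^r_x$, and $\rho_0=\varrho$ at $t=0$ and $t=T$. Since $\norm{\rho_0(t)}_\infty\le C\ell(t)^{-d/2}$ and $\int_0^T\ell^{-d/2}U'\,dt<\infty$, we have $\rho_0u\in L^1(Q)$. Moreover $\partial_t\rho_0+\div F=0$, where
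\[
F:=-\ell'\nabla\rho_0-\nabla\Delta^{-1}e^{\ell\Delta}\partial_t\varrho,\qquad\norm{F(t)}_{L^1}\le C(|\ell'|\ell^{-1/2}+1).
\]
The last function is integrable because $\ell$ is piecewise monotone. So the Main Proposition applies with $\Omega=Q$ and $R=F-\rho_0u$, and gives a global solution $\rho_0+\theta$.

For Theorem \ref{thm:A}(i), fix $c$ and take $\varrho=\bar\rho+k\,t\cos2\pi x_1$ with $k\in\N$. The differences of the corresponding functions $\rho_0$ have $Y$-norm at least some $c_0>0$. With $\e<c_0/2$ we obtain infinitely many distinct solutions in $L^s_tL^r_x$.

For Theorem \ref{thm:C}, we may replace $\varrho$ by a piecewise affine interpolation in time. Since $r<\infty$, we have $\rho_0\in C_tL^r_x$, and $\rho_0\to\varrho$ in this space as $c\to0$. If $\varrho\ge0$ and $\varrho\not\equiv0$, then $\rho_0$ is continuous and positive on $Q$, and we take $m=\rho_0$. If $\varrho\equiv0$ we take $\rho=0$.
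\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
We are in setting (I) with $r=1$. Take $\chi\in C^\infty_c((1,2))$, nonzero, with $|\chi|<1$. Let $\rho_0=\chi(t)\cos2\pi x_1$ and $R=-\frac1{2\pi}\chi'(t)\sin(2\pi x_1)e_1-\rho_0u$. Apply the Main Proposition with $\Omega=(1,2)\times\T^d$, $m=1+\rho_0$ and $\e<\norm{\rho_0}_Y$, and set $\rho=\rho_0+\theta$.
\end{proof}

\subsection{Proof of the Main Proposition}

There are three steps.
\begin{enumerate}
\item Lemma \ref{l:move} moves a unit mass along a segment with a small field, up to a small error.
\item Lemma \ref{l:dense} splits this mass into many parcels, so that the density is also small.
\item We superpose these operations and iterate.
\end{enumerate}

An \emph{elementary flux} is a field
\[
R(t,x)=g(t)\,\xi\int_0^1\beta(x-z\xi)\,dz .
\]
Here $\xi=he_i$ for some $i$, $\beta=\eta_\delta(\cdot-x_0)$, and $x_0,h,\delta$ are rational with $0<\delta<|h|<1/4$. The function $g$ is a standard mollifier with rational centre and radius, whose support is an interval $I\subset(0,T)$. There are countably many elementary fluxes. Writing $\beta^\xi:=\beta(\cdot-\xi)$, we have
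\[
\norm R_{L^1}=|\xi|,\qquad\div R=g\,(\beta-\beta^\xi).
\]
Let $\Sigma$ be the closed $\delta$-neighbourhood of the segment $[x_0,x_0+\xi]$.

\begin{lemma}\label{l:move}
Fix an elementary flux and $\kappa\in(0,1)$. There are smooth $w,\vartheta,F$ on $\R\times\T^d$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\partial_t\vartheta+\div F=0$, $\div w=0$, and $\vartheta,F$ are supported in $\R\times\Sigma$;
\item $w=F=0$ for $t\notin(0,1)$, $\vartheta=\beta$ for $t\le0$, and $\vartheta=\beta^\xi$ for $t\ge1$;
\item $\norm F_{L^1}\le6|\xi|$, $\norm{F-\vartheta w}_{L^1}\le6\delta$ and $\norm w_{C_tV}\le\kappa$;
\item in setting (I), $\vartheta\ge0$ and $\norm w_{C_tV}\norm\vartheta_{C_tL^r_x}\le\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $\xi=he_1$. We concatenate at most five stages. Each is parametrized by $z\in[0,1]$ and satisfies $\partial_z\vartheta+\div F=0$. To join them, we substitute for $z$ fixed smooth monotone functions $z(t)$, constant near the ends of each stage, and multiply $w$ and $F$ by $z'(t)$. This preserves the $L^1$ norms of $F$ and $F-\vartheta w$, and multiplies $\sup\norm w_V$ by at most an absolute constant.

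\emph{Gathering.} Let $\phi$ be a smooth probability density supported in $\overline B_\delta$. Take $w=0$, $\vartheta=(1-z)\beta+z\phi$ and, working in $\R^d$,
\[
F(x)=\int_0^1\!\!\int_{\R^d}k\,\beta(x-yk)\,\phi(x+(1-y)k)\,dk\,dy .
\]
On the product $\beta(x-yk)\phi(x+(1-y)k)$, the operator $k\cdot\nabla_x$ acts as $-\partial_y$. Hence $\div F=\beta-\phi$. Also $\supp F\subseteq\overline B_\delta$ and $\norm F_{L^1}\le2\delta$. In both settings this is the first stage. The last stage is its reversal translated by $\xi$, which turns $\phi^\xi$ into $\beta^\xi$. It remains to choose $\phi$ and to pass from $\phi$ to $\phi^\xi$.

\emph{Setting (I).} Take $W,\ell$ from Lemma \ref{l:blocks}(a) with $\e<\delta$. Let $\phi=\eta_\ell$ and
\[
\vartheta=\phi(x-z\xi),\qquad w=hW(x-z\xi),\qquad F=\vartheta\xi=\vartheta w .
\]
This stage has $\norm F_{L^1}=|\xi|$ and no error. In all three stages $\vartheta$ is a probability density with $1\le\norm\vartheta_{L^r}\le C\ell^{-d/r'}$, while $\norm w_V\le\e\ell^{d/r'}$. So (iii) and (iv) hold for small $\e$.

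\emph{Setting (II).} Let $K=2|h|/\delta>2$. Take $W,\ell$ from Lemma \ref{l:blocks}(b) with $\e\le\delta/K$. Let $H(x')$ be the standard mollifier of radius $\ell$ in $\R^{d-1}$. Then $P:=-x_2\partial_2H$ is a probability density. Let $\beta_1$ be the standard mollifier of radius $\delta/2$ in $\R$, and set
\[
\phi:=\beta_1(x_1)P(x'),\qquad a(x_1):=h\int_0^1\beta_1(x_1-yh)\,dy,\qquad\vartheta_*:=-\frac1Ka\,\partial_2H .
\]
We first create the dipole $\vartheta_*$, taking
\[
w=0,\qquad\vartheta=\phi+z\vartheta_*,\qquad F=K^{-1}aHe_2 .
\]
Here $\norm F_{L^1}=\delta/2$. Next we take
\[
w=KW,\qquad\vartheta=\vartheta_*+(1-z)\phi+z\phi^\xi,\qquad F=\vartheta_*w=aPe_1 .
\]
Then $\div F=a'P=\phi-\phi^\xi$, as required, and $\norm F_{L^1}=|\xi|$. Since $|w|\le K\ell$ on the supports of $\phi$ and $\phi^\xi$, we have $\norm{F-\vartheta w}_{L^1}\le K\ell\le\delta$. Finally we remove $\vartheta_*$ by reversing its creation. Over the five stages, $\norm F_{L^1}\le|\xi|+5\delta$ and $\norm{F-\vartheta w}_{L^1}\le6\delta$. Moreover $\norm w_{C_tV}\le CK\e\le\kappa$ for small $\e$.
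\end{proof}

\begin{lemma}\label{l:dense}
Let $R$ be an elementary flux and $n\ge1$. Let $O_{R,n}$ be the set of $u\in\ZZ$ for which there are smooth $\theta,\tilde F$, supported in $I\times\Sigma$, with
\begin{gather*}
\partial_t\theta+\div\tilde F=\div R,\\
\norm\theta_Y<1/n,\qquad\norm{\tilde F}_{L^1}\le6|\xi|,\qquad\norm{\tilde F-\theta u}_{L^1}<7\delta,
\end{gather*}
and, in setting (I), $\theta>-1/n$. Then $O_{R,n}$ is open and dense in $\ZZ$.
\end{lemma}

\begin{proof}
Only the bound on $\tilde F-\theta u$ involves $u$, and it is an open condition. For density, fix $u\in\ZZ$, which we may assume smooth in setting (I). Take $w,\vartheta,F$ from Lemma \ref{l:move}.

Let $G(t):=\int_0^tg$. Given $N\ge1$, choose $t_0<\dots<t_N$ in $I$ with $G(t_j)=j/N$, and let $0<\tau\le1/(N\norm g_\infty)$. Then $J_j:=(t_{j-1},t_{j-1}+\tau)\subseteq(t_{j-1},t_j)$. For $j=1,\dots,N$ set
\[
(\vartheta_j,w_j,F_j)(t):=\Big(\vartheta,\frac w\tau,\frac F\tau\Big)\Big(\frac{t-t_{j-1}}\tau\Big),
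\]
and define
\[
\tilde u:=u+\sum_jw_j,\qquad\theta:=\frac1N\sum_j\vartheta_j-(1-G)\beta-G\beta^\xi,\qquad\tilde F:=\frac1N\sum_jF_j .
\]
Then $\tilde u\in\ZZ$, and the equation, the support condition and the bound on $\tilde F$ hold. For $t\in[t_{j-1},t_j]$,
\[
\theta=\frac1N\vartheta_j+\Big(G-\frac jN\Big)\beta+\Big(\frac{j-1}N-G\Big)\beta^\xi .
\]
Therefore $\theta=\theta^1+\theta^0$, with $\theta^1:=\frac1N\sum_j\one_{J_j}\vartheta_j$ and $|\theta^0|\le2\norm\beta_\infty/N$. It follows that
\[
\tilde F-\theta\tilde u=\frac1N\sum_j(F_j-\vartheta_jw_j)-\theta^0\sum_jw_j-\theta u,
\]
and so
\begin{equation}\label{eq:err}
\norm{\tilde F-\theta\tilde u}_{L^1}\le6\delta+2\norm\beta_\infty\kappa+\norm{\theta u}_{L^1}.
\end{equation}
Below, $C$ depends only on $R$, $u$ and $T$.

In setting (I), take $N=\lceil\kappa^{-1/2}\norm\vartheta_{C_tL^r_x}\rceil$ and $\tau=1/(N\norm g_\infty)$. By Lemma \ref{l:move}(iv),
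\[
\norm{\tilde u-u}_{C_tV}\le N\norm g_\infty\norm w_{C_tV}\le C\kappa^{1/2},\qquad\norm\theta_Y\le C\kappa^{1/2},\qquad\theta\ge-C\kappa^{1/2}.
\]
Since $u$ is bounded, also $\norm{\theta u}_{L^1}\le C\kappa^{1/2}$.

In setting (II), take $N=\lceil\kappa^{-1/2}\rceil$. Then $\norm{\tilde u-u}_\X\le N\kappa\le2\kappa^{1/2}$ for every $\tau$. The function $\theta^1$ is bounded independently of $\tau$, and it vanishes outside a set of times of measure $N\tau$. Since $s<\infty$ and $u\in L^1$, for small $\tau$ we get $\norm\theta_Y+\norm{\theta u}_{L^1}\le C\kappa^{1/2}$.

In both settings $\tilde u\to u$ in $\ZZ$ as $\kappa\to0$, and by \eqref{eq:err} we have $\tilde u\in O_{R,n}$ for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $u$ belong to all the sets of Lemma \ref{l:dense}.

\emph{Claim. For all $\Omega,R,\e,m$ as in the statement, there are $\theta\in C_c^\infty(\Omega)$ and $S\in L^1(Q;\R^d)$, vanishing outside $\Omega$, such that \eqref{eq:main} holds with $R-S$ in place of $R$,
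\[
\norm\theta_Y<\e,\qquad\norm S_{L^1}<\e,\qquad\norm{\theta u}_{L^1}\le13d\norm R_{L^1}+\e,
\]
and, in setting (I), $\theta>-m$ on $\Omega$.}

Let $\e'\in(0,1)$. Approximate $R$ in $L^1$ by a field in $C_c(\Omega;\R^d)$. Split the latter into $2d$ terms $ae$, with $a\ge0$ and $e\in\{\pm e_1,\dots,\pm e_d\}$. An elementary flux in the direction $e$, divided by $|\xi|$, is $e$ times a translate of a smooth probability kernel in space-time. The support of this kernel can be made arbitrarily small while keeping $\delta\le\e'|\xi|$. We convolve $a$ with the kernel, and replace the convolution by a Riemann sum on a fine rational grid. This yields finitely many $c_j>0$ and elementary fluxes $R_j$, with $I_j\times\Sigma_j\subset\Omega$, such that
\[
\Big\lVert R-\sum_jc_jR_j\Big\rVert_{L^1}<\e',\qquad\sum_jc_j|\xi_j|\le d\norm R_{L^1}+\e',\qquad\delta_j\le\e'|\xi_j| .
\]
Let $\theta_j,\tilde F_j$ be given by $u\in O_{R_j,n}$, and set
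\[
\theta:=\sum_jc_j\theta_j,\qquad S:=R-\sum_jc_jR_j+\sum_jc_j(\tilde F_j-\theta_ju).
\]
The identity follows by linearity. Moreover
\[
\norm S_{L^1}\le\e'+7\e'\sum_jc_j|\xi_j|,\qquad\norm{\theta u}_{L^1}\le13\sum_jc_j|\xi_j| .
\]
We choose $\e'$ small and then $n$ large, using that $m$ has a positive minimum on $\bigcup_jI_j\times\Sigma_j$. This proves the Claim.

Set $S_0:=R$. For $k\ge1$, apply the Claim to $S_{k-1}$, with $2^{-k}\e$ in place of $\e$, and call the output $\theta^{(k)},S_k$. In setting (I) we use $m+\theta^{(1)}+\dots+\theta^{(k-1)}$ in place of $m$; this function is continuous and positive on $\Omega$ by induction. Then $\sum_k\theta^{(k)}$ converges absolutely in $Y$, $\sum_k\theta^{(k)}u$ converges absolutely in $L^1(Q)$, and $S_k\to0$ in $L^1(Q)$. The identities telescope, and $\theta:=\sum_k\theta^{(k)}$ has all the required properties.
\end{proof}

\section{Non-uniqueness for the ODE}\label{s:ode}

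\begin{proof}[Proof of Theorem \ref{thm:D}]
We are in setting (I) with $r=1$. Let $u$ be as in the Main Proposition, and fix a Borel representative. Fix a countable dense family of smooth paths in $C([0,T];\T^d)$. For a path $c$ in this family and a rational $\delta\in(0,1/4)$, set
\[
\rho_0(t,x):=\eta_\delta(x-c(t)),\qquad\Omega:=Q\cap\{\rho_0>0\},\qquad R:=\rho_0\,(c'-u).
\]
Then $\partial_t\rho_0+\div(\rho_0u+R)=0$. The Main Proposition with $m=\rho_0$ gives a global solution $\rho\in C_tL^1_x$ with $\rho\ge0$ and datum $\rho_0(0)$, such that $\rho(t)$ is supported in $\overline B_\delta(c(t))$ for every $t$.

Let $\pi$ be given by Theorem \ref{thm:super}. For $\pi$-a.e. $\gamma$ we have $|\gamma(t)-c(t)|\le\delta$ at all rational times, hence at all times. The initial marginal of $\pi$ has positive density on $B_\delta(c(0))$. So every $x\in B_\delta(c(0))$ outside a null set $N_{c,\delta}$ is the starting point of an integral curve which stays within $\delta$ of $c$.

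Let $x$ lie outside the countably many sets $N_{c,\delta}$, and let $\bar\gamma$ be a continuous path with $\bar\gamma(0)=x$. Given $\delta$, choose $c$ with $\sup_t|c(t)-\bar\gamma(t)|<\delta$. Then $x\in B_\delta(c(0))$, so some integral curve starting at $x$ stays within $2\delta$ of $\bar\gamma$.
\end{proof}

\end{document}
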